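\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,amscd}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prp}[subsection]{Proposition}
\newtheorem{lma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem{tit}[subsection]{}

\def\EE{\mathcal{E}}
\def\CC{\mathcal{C}}
\def\DD{\mathcal{D}}
\def\FF{\mathcal{F}}
\def\id{\mathrm{id}}
\def\ito{\rightarrowtail}
\def\eqv{\overset{\sim}{\longrightarrow}}
\def\bx{\mathop{\boxtimes}}

\begin{document}
\title{Reduced operads and coalgebra intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Berger and Moerdijk that the reduced operads in a suitable monoidal model category form a model category. The multiplication of the Hopf interval in their hypotheses is not needed.
\end{abstract}

\section*{Introduction}

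A model structure on operads makes it possible to resolve an algebraic structure much as one resolves a module. The basic existence theorem is due to Berger and Moerdijk \cite[thm.~3.1]{BM}. It concerns \emph{reduced} operads, those for which $P(0)$ is the unit $I$ of the ambient monoidal model category $\EE$. They inherit a model structure from $\EE$ if $\EE$ is cofibrantly generated, $I$ is cofibrant, $\EE/I$ has a symmetric monoidal fibrant replacement functor, and there is a commutative Hopf interval $H$. The purpose of this note is to prove that theorem more simply, assuming only that the interval is a comonoid.

The proof in \cite{BM}, which Kro \cite{K} follows in an enriched setting, turns the cubes $H^{\otimes n}$ into a cooperad and obtains a path-object by convolution. An operation has one coordinate for each input, so that composing operations requires merging coordinates. This is the role of the multiplication of $H$, of its commutativity and of the Hopf relation. Other approaches, cf.\ Hinich \cite{Hi}, Spitzweck \cite{Sp}, Batanin--Berger \cite{BB} and Pavlov--Scholbach \cite{PS}, filter pushouts of operads and make different assumptions on $\EE$.

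Our observation is that coordinates need never be merged. A weak equivalence can be recognized one arity at a time, so we fix a finite set $N$ of coordinates and take a product over all ways of placing some of them on the inputs of an operation. A single formula, (\ref{comp}) below, makes this product a reduced operad. It is not a path-object, but one of its factors is a path-object in arity $N$, and that is enough. Hopf objects and cooperads thus drop out of the proof, and the fibrant replacement functor is applied only in positive arities. The same formula takes care of composition with the nullary operation, a point at which the original argument is incomplete, cf.\ (\ref{compare}).

Several ingredients are borrowed. The strategy of transfer, and the use of convolution on tensor powers of $H$, come from \cite{BM}. The final lifting argument is Quillen's \cite[II.4]{Q}. Restriction operators are used as in Fresse \cite[2.2]{F}, and the internal hom over $I$ as in \cite{K}. Coalgebra intervals are used for non-symmetric coloured operads in \cite[thm.~2.1]{BM2}. What we add is the operad of (\ref{marking}) and its use in place of a path-object.\vspace{2ex}

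The note has three sections.\vspace{1ex}

Section 1 is algebraic and constructs this operad.

Section 2 collects the standard facts on model categories that we use.

Section 3 proves the theorem and, for completeness, its cartesian companion \cite[thm.~3.2]{BM}. It ends with two remarks, on earlier path-objects and on chain complexes.

\section{Operads, restrictions and markings}

Let $\EE$ be a closed symmetric monoidal category with small colimits and finite limits, unit $I$ and internal hom $X^K$. We describe maps out of tensor products by formulas in variables. No variable is ever repeated, so each formula is shorthand for a composite of structure maps and symmetries.

\begin{tit}\emph{Operads indexed by finite sets.}\end{tit}

An operad $P$ consists of objects $P(A)$, functorial in bijections of finite sets $A$, a unit $1:I\to P(\{a\})$, and for each map $v:B\to A$ with fibres $B_a$ a composition
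$$\gamma_v:P(A)\otimes\bigotimes_{a\in A}P(B_a)\to P(B).$$
The compositions are natural in bijections, unital, and associative: for $w:D\to B$, with restrictions $w_a:w^{-1}(B_a)\to B_a$, one has
\begin{equation}\label{assoc}
\gamma_w\big(\gamma_v(x;y_a);z_b\big)=\gamma_{vw}\big(x;\gamma_{w_a}(y_a;z_b)\big).
\end{equation}
A \emph{positive} operad is defined in the same way using only non-empty sets and surjections. Every operad has an underlying positive operad. An operad is \emph{reduced} if $P(\emptyset)=I$, and maps of reduced operads are required to be the identity there.

\begin{tit}\emph{Restrictions.}\label{slice}\end{tit}

The category $\EE/I$ is closed symmetric monoidal, with the tensor product of $\EE$ and internal hom $X^K\times_{I^K}I$. If $P$ is reduced, composition along $\emptyset\to A$ gives augmentations $P(A)\to I$. By (\ref{assoc}) they make $P$ a reduced operad in $\EE/I$. No other augmentations do so, and maps of reduced operads preserve them. Hence $\EE$ and $\EE/I$ have the same reduced operads.

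For the rest of this section we therefore assume that \emph{$I$ is terminal}. A variable may then be absent from a formula, which means that its tensor factor is mapped to $I$.

Let $P$ be reduced and $T\subset A$. The \emph{restriction} $P(A)\to P(T)$, $x\mapsto x|_T$, is composition along $T\to A$ with the unit at the inputs in $T$ and the nullary operation at the others. Thus $x|_A=x$. For $v:B\to A$ and $\emptyset\neq T\subset B$ we have
\begin{equation}\label{restr}
\gamma_v(x;y_a)|_T=\gamma_{T\to vT}\big(x|_{vT};\,(y_a|_{T\cap B_a})_{a\in vT}\big).
\end{equation}
Indeed, for $a\notin vT$ the restriction $y_a\mapsto y_a|_\emptyset$ is the unique map to $I$, so by (\ref{assoc}) both sides equal $\gamma_{T\to A}\big(x;(y_a|_{T\cap B_a})_{a\in A}\big)$.

\begin{tit}\emph{External product and convolution.}\end{tit}

Let $H$ be a comonoid. For a finite set $S$, write $H_S$ for the comonoid $H^{\otimes S}$. Tensoring maps gives the first of the pairings
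$$\boxtimes:X^{H_S}\otimes Y^{H_T}\to(X\otimes Y)^{H_{S\sqcup T}},\qquad
*:X^{H_S}\otimes Y^{H_S}\to(X\otimes Y)^{H_S}.$$
The second is obtained from the first by precomposing with the comultiplication of $H_S$. Both are associative and natural in $X$, $Y$ and $H$. The first is symmetric, and the second has the counit of $H_S$ as a unit. Since the comultiplication of $H_{\sqcup_aS_a}$ is the tensor product of those of the $H_{S_a}$, we have, up to the symmetry of the targets,
\begin{equation}\label{inter}
\bx_a\,(y_a*z_a)=\big(\bx_a y_a\big)*\big(\bx_a z_a\big).
\end{equation}

\begin{tit}\emph{Markings.}\label{marking}\end{tit}

Fix a non-empty finite set $N$. A \emph{marking} of a finite set $A$ is a map $u:S\to A$ defined on a non-empty subset $S\subset N$. Its image is denoted $uS$. For a positive operad $C$, form the finite product over all markings
$$C[H](A)=\prod_{u:S\to A}C(uS)^{H_S}.$$

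Let $v:B\to A$ be any map and $u:S\to B$ a marking. Then $vu$ is a marking of $A$. For $a\in vuS$, the map $u$ restricts to a marking $u_a:S_a\to B_a$, where $S_a=u^{-1}(B_a)$. The sets $S_a$ partition $S$, and their images $u_aS_a$ are the fibres of the surjection $uS\to vuS$. Writing $\gamma$ for the composition of $C$ along this surjection, we define $\gamma_v$ on $C[H]$ by its components
\begin{equation}\label{comp}
\gamma_v(x;y_a)_u=\gamma\Big(x_{vu}*\bx_{a\in vuS}(y_a)_{u_a}\Big).
\end{equation}
The components of the unit are the constant maps $H_S\to I\to C(\{a\})$.

\begin{prp}\label{key}
$C[H]$ is a reduced operad, covariant in the positive operad $C$ and contravariant in the comonoid $H$. For a reduced operad $P$, the formula $\rho(x)_u=x|_{uS}$ defines a natural map of reduced operads $\rho:P\to P[I]$.
\end{prp}

\begin{proof}
The empty set has no markings, so $C[H](\emptyset)=I$. Formula (\ref{comp}) is natural in $C$, in $H$ and in bijections. The unit axioms follow from those of $C$ and of $*$.

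To prove (\ref{assoc}), fix a marking $u:S\to D$. It induces markings of $A$, of $B_a$ for $a\in vwuS$, and of $w^{-1}(b)$ for $b\in wuS$. Let $x'$, $y'_a$, $z'_b$ be the corresponding components of $x$, $y_a$, $z_b$. The $u$-components of the two sides of (\ref{assoc}) are
$$\gamma\Big(\gamma\big(x'*\bx_a y'_a\big)*\bx_b z'_b\Big)
\qquad\text{and}\qquad
\gamma\Big(x'*\bx_a\gamma\big(y'_a*\bx_{v(b)=a}z'_b\big)\Big).$$
By naturality of $*$ and $\boxtimes$, the inner $\gamma$'s can be moved outside. The resulting double compositions agree because $C$ is associative. Their arguments agree by (\ref{inter}) and the associativity of $*$.

Finally, $\rho$ preserves the unit, and it preserves composition by (\ref{restr}) with $T=uS$.
\end{proof}

\section{Preliminaries on model categories}

\begin{tit}\emph{Conventions.}\end{tit}

Our terminology is that of \cite{BM}. A \emph{monoidal model category} is a closed symmetric monoidal category with a model structure satisfying the pushout-product axiom. \emph{Cofibrant generation} includes cocompleteness and smallness of the domains of the generators. A \emph{symmetric monoidal fibrant replacement functor} is a lax symmetric monoidal functor $R$ with fibrant values, together with a monoidal natural weak equivalence $\eta:X\to RX$.

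An \emph{interval} is a factorization $I\sqcup I\ito J\eqv I$ of the folding map into a cofibration and a weak equivalence. Its endpoints are denoted $i_0,i_1:I\to J$. It is a \emph{coalgebra interval} if $J$ is a comonoid and $i_0$, $i_1$ and $J\to I$ are maps of comonoids. A \emph{commutative Hopf interval} is a coalgebra interval with, in addition, a compatible commutative multiplication.

\begin{tit}\emph{Transfer.}\label{transfer}\end{tit}

We use the following standard consequence of the small object argument, cf.\ Crans \cite{C} and \cite[thm.~11.3.2]{Hir}.\vspace{1ex}

\emph{Let $\DD$ be a cofibrantly generated model category, $\CC$ a category with small colimits and finite limits, and $U:\CC\to\DD$ a right adjoint preserving filtered colimits. Define the weak equivalences and fibrations of $\CC$ through $U$. If every map with the left lifting property with respect to the fibrations is a weak equivalence, then $\CC$ is a cofibrantly generated model category.}\vspace{1ex}

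The categorical hypotheses are well known for the functor $P\mapsto(P(n))_{n\geq0}$ on all operads, which moreover creates finite limits and filtered colimits, cf.\ \cite[\S3]{PS}. When $I$ is terminal they follow for $P\mapsto(P(n))_{n>0}$ on reduced operads, because these form a full reflective subcategory closed under filtered colimits. To obtain the reflection, let $\FF(X)$ be the free operad on an object $X$ in arity $0$ and put $P'=P\cup_{\FF(P(0))}\FF(I)$. A map from $P$ to a reduced operad extends uniquely to $P'$, and $P(0)\to P'(0)$ factors through $I$. So the colimit of $P\to P'\to P''\to\cdots$ is reduced and has the required universal property.

Part (b) of the next lemma is the usual factorization through a mapping path space, cf.\ Brown \cite{Br}.

\begin{lma}\label{path}
Let $J$ be an interval in a monoidal model category with cofibrant unit.

(a) For a non-empty finite set $S$, the object $J^{\otimes S}$ is an interval with endpoints $i_0^{\otimes S}$ and $i_1^{\otimes S}$.

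(b) A map $X\to Y$ between fibrant objects factors as
$$X\overset{s}{\longrightarrow}X\times_YY^J\overset{p}{\longrightarrow}Y,$$
where the pullback is along $i_0^*$, the inclusion $s$ of the constant paths is a weak equivalence, and the evaluation $p$ at $i_1$ is a fibration.
\end{lma}

\begin{proof}
(a) By the pushout-product axiom, (trivial) cofibrations between cofibrant objects are closed under tensor products. Hence $I\sqcup I\to(I\sqcup I)^{\otimes S}\to J^{\otimes S}$ is a cofibration, the first map being the inclusion of two summands in a sum of copies of $I$. Likewise $i_0^{\otimes S}$ is a trivial cofibration, so its retraction $J^{\otimes S}\to I$ is a weak equivalence.

(b) By the same axiom, $i_0^*:Y^J\to Y$ is a trivial fibration and $Y^J\to Y\times Y$ is a fibration. The map $s$ is a section of a pullback of the former. The map $p$ is a pullback of the latter followed by the projection $X\times Y\to Y$.
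\end{proof}

\section{The model structure on reduced operads}

Forgetting the multiplication of a Hopf interval shows that the following statement contains \cite[thm.~3.1]{BM}.

\begin{thm}\label{main}
Suppose that a cofibrantly generated monoidal model category $\EE$ has
\begin{itemize}
\item a cofibrant unit $I$;
\item a symmetric monoidal fibrant replacement functor $R$ on $\EE/I$;
\item a coalgebra interval $H$.
\end{itemize}
Then the reduced operads in $\EE$ form a cofibrantly generated model category, whose weak equivalences and fibrations are the maps which are such in $\EE$ in every positive arity.
\end{thm}

\begin{proof}
The slice $\EE/I$ is a cofibrantly generated monoidal model category whose three classes of maps are detected in $\EE$. Its unit is cofibrant, and $H$, augmented by its counit, is a coalgebra interval in it. By (\ref{slice}) we may thus assume that $I$ is terminal.

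Let $j:P\to Q$ be a map of reduced operads with the left lifting property with respect to the fibrations, and let $N$ be a non-empty finite set. By (\ref{transfer}) it suffices to show that $P(N)\to Q(N)$ is a weak equivalence.

Applying $R$ in positive arities gives a map of positive operads $RP\to RQ$. Using (\ref{key}) for this $N$, form the pullback of reduced operads
$$L=(RP)[I]\times_{(RQ)[I]}(RQ)[H]$$
along $i_0^*$. The counit of $H$ and the endpoint $i_1$ induce operad maps
$$(RP)[I]\overset{s}{\longrightarrow}L\overset{p}{\longrightarrow}(RQ)[I].$$
In arity $A$, this is the product over the markings $u:S\to A$ of the factorizations (\ref{path}b) of the maps $RP(uS)\to RQ(uS)$, taken with respect to the intervals $H_S$ of (\ref{path}a). In particular $p$ is a fibration. So there is a lift $\ell:Q\to L$ in the commutative square
$$\begin{CD}
P@>{s\eta\rho}>>L\\
@V{j}VV@VV{p}V\\
Q@>{\eta\rho}>>(RQ)[I].
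\end{CD}$$

Now take arity $N$ and project to the factor indexed by the marking $\id:N\to N$. On this factor $\rho$ is the identity, so we obtain maps
\begin{equation}\label{six}
P(N)\overset{j}{\longrightarrow}Q(N)\overset{\ell_\id}{\longrightarrow}RP(N)\times_{RQ(N)}RQ(N)^{H_N}\overset{p_\id}{\longrightarrow}RQ(N)
\end{equation}
with $\ell_\id\, j=s_\id\,\eta$ and $p_\id\,\ell_\id=\eta$. Both composites are weak equivalences. In the homotopy category, $\ell_\id$ therefore has a left and a right inverse, so $\ell_\id$ and then $j$ are invertible. Hence $j:P(N)\to Q(N)$ is a weak equivalence, cf.\ \cite[thm.~1.2.10]{Hov}.
\end{proof}

In the cartesian case no markings are needed, and the argument is that of \cite[thm.~3.2]{BM}.

\begin{thm}
Suppose that a cofibrantly generated cartesian closed model category has a cofibrant terminal object and a symmetric monoidal fibrant replacement functor $R$. Then all its operads form a cofibrantly generated model category, with weak equivalences and fibrations defined aritywise.
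\end{thm}

\begin{proof}
Choose any interval $J$. The functor $(-)^J$ preserves products, hence operads. Let $j:P\to Q$ have the left lifting property with respect to the fibrations, and apply $R$ in all arities. By (\ref{path}b), $p:RP\times_{RQ}(RQ)^J\to RQ$ is a fibration of operads, so there is a map $\ell$ with $\ell j=s\eta$ and $p\ell=\eta$. As above $j$ is a weak equivalence, and (\ref{transfer}) applies.
\end{proof}

The two remarks below are not used in the proofs.

\begin{rmk}\label{compare}\emph{Earlier path-objects.}
The path-object proposed in \cite{BM} is $P^{TH}(n)=P(n)^{H^{\otimes n}}$, where composition multiplies the coordinates in each block. An empty block contributes the unit of $H$. Consequently, evaluation at the other endpoint need not commute with restrictions.

For example, take topological spaces, $H=[0,1]$ under multiplication, and $P(A)=\mathbb{R}^A$ with $\gamma_v(x;y_a)_b=x_{v(b)}+(y_{v(b)})_b$. Let $\phi\in P^{TH}(2)$ be given by $\phi(t_1,t_2)=(t_2,0)$. Then
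$$(\phi|_{\{1\}})(0)=\phi(0,1)|_{\{1\}}=1,\qquad\text{whereas}\qquad\phi(0,0)|_{\{1\}}=0.$$
So $P^{TH}\to P\times P$ is a map of positive operads, but not of reduced operads. In (\ref{comp}) an empty block simply carries no coordinate, and the two endpoints play the same role.

Nor can one just use $P^H$ with the convolution product. The two orders of inserting $y$ and $z$ into different inputs of $x$ lead to $x*y*z$ and $x*z*y$, which need not give the same result when $H$ is not cocommutative. For this reason we do not rely on the assertion in \cite[1.5.6]{BM2} that positive operads are the algebras over a non-symmetric coloured operad, which would make $P^H$ a path-object for them.
\end{rmk}

\begin{rmk}\emph{Chain operads.}
Theorem \ref{main} also holds if $R$ is given on $\EE$ instead of $\EE/I$. The right adjoint $-\times I:\EE\to\EE/I$ of the forgetful functor is lax symmetric monoidal, and preserves fibrant objects, pullbacks and powers by the $H_S$. The construction of $\ell$ did not use that $\eta$ is a weak equivalence, so it can be carried out with the functor $X\mapsto RX\times I$. Projecting away the factor $I$ gives the sequence (\ref{six}) formed in $\EE$, and the proof ends as before.

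With $R=\id$ and $H$ the normalized chains on $\Delta[1]$, this variant covers unbounded chain complexes over any commutative ring. It is needed there, because over a field $k$ of characteristic $p>0$ no functor $R$ exists on the slice. Indeed, $R(0)$ would be an acyclic non-unital commutative differential graded algebra mapping onto $k$. If $e$ lifts $1$, then $e^p$ is a cycle which maps to $1$, and so cannot be a boundary.
\end{rmk}

\end{document}
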